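\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\cP{{\mathcal P}}
\def\fm{{\mathfrak m}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\DeclareMathOperator{\covol}{covol}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}
\title{Colength functions of graded families of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian local ring of dimension $d>0$. When the nilradical of $\hat R$ has dimension less than $d$, we find all of the functions $\ell_R(R/I_n)$ which come from graded families of $m_R$-primary ideals, up to an error $O(n^{d-1})$. They are the $d$-th powers of the nonnegative subadditive sequences. We prove an asymptotic formula with the same error term for every $R$, and its converse when the nilpotent structure of $\hat R$ is generically monomial. For every $R$ we determine the sets which occur as the set of limit points of $\ell_R(R/I_n)/n^d$.
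\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian local ring of dimension $d>0$. Following work of Ein, Lazarsfeld and Smith \cite{ELS}, Musta\c{t}\u{a} \cite{Mus}, Okounkov \cite{Ok}, Lazarsfeld and Musta\c{t}\u{a} \cite{LM} and Kaveh and Khovanskii \cite{KK}, Cutkosky (Theorem 1.1 \cite{C}) has shown that
\begin{equation}\label{eqlim}
\lim_{n\rightarrow\infty}\frac{\ell_R(R/I_n)}{n^d}
\end{equation}
exists for every graded family $\{I_n\}$ of $m_R$-primary ideals precisely when the nilradical $N$ of $\hat R$ has dimension less than $d$. The necessity of this condition is credited there to Dao and Smirnov.

Since then, Das and Meng \cite{DM} have extended the existence of (\ref{eqlim}) to weakly graded families, and H\`a and Vinh \cite{HV} have bounded the first differences of $\ell_R(R/I_n)$. Lower bounds for colengths in terms of multiplicities are given by the asymptotic Lech inequalities of Huneke, Ma, Quy and Smirnov \cite{HMQS} and of Chen and Liu \cite{CL}. On an arbitrary local ring, Cutkosky \cite{C26} has developed the theory of the multiplicity $\lim e(I_n)/n^d$, which always exists.

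In this paper we ask which functions $\ell_R(R/I_n)$ actually occur. We call them the {\it colength functions} of $R$. Our first theorem replaces the existence of the limit by a complete description, one order of magnitude finer.

\begin{Theorem}(Theorem \ref{TheoremRed})\label{TheoremI1}
Suppose that $R$ is a local ring of dimension $d>0$. The following are equivalent:
\begin{enumerate}
\item[1)] $\dim N<d$.
\item[2)] A function $h$ differs from a colength function of $R$ by $O(n^{d-1})$ if and only if
$$
h(n)=a(n)^d+O(n^{d-1})
$$
for a sequence of real numbers $a(n)\ge 0$ with $a(n+n')\le a(n)+a(n')$.
\item[3)] The limit (\ref{eqlim}) exists for every graded family of $m_R$-primary ideals.
\end{enumerate}
\end{Theorem}

The equivalence of 1) and 3) is Cutkosky's theorem, which our proof does not use. The implication from 2) to 3) is just Fekete's lemma. In no dimension can the error term in 2) be lowered to $o(n^{d-1})$ (Example \ref{ExampleSharp}).

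When $\dim N=d$, it is known that (\ref{eqlim}) may fail to exist. Our second theorem says exactly how it can fail. Let $\cP$ be the set of primes $P$ of $\hat R$ with $\dim \hat R/P=d$. Let $\lambda_P$ be the length of the Artin ring $\hat R_P$, and let
$$
\lambda(R)=\max\{\lambda_P\mid P\in\cP\}.
$$
Thus $\dim N<d$ if and only if $\lambda(R)=1$.

\begin{Theorem}(Theorem \ref{TheoremLim})\label{TheoremI2}
Suppose that $R$ is any local ring of dimension $d>0$. A subset of $\RR$ is the set of limit points of $\ell_R(R/I_n)/n^d$ for some graded family of $m_R$-primary ideals if and only if it is a closed interval $[u,u']$ with
$$
0\le u\le u'\le \lambda(R)\,u.
$$
\end{Theorem}

\subsection{Rings with nilpotents}\label{SubNil}
Both theorems come from an asymptotic formula which is valid on every local ring. For each $P\in\cP$, choose $y_1,\ldots,y_e\in P$ which generate the maximal ideal of $\hat R_P$. Order $\NN^e$ by degree and then lexicographically. Let $E_P$ be the set of $\alpha\in\NN^e$ such that $y^\alpha$ is not in the ideal of $\hat R_P$ generated by the $y^\beta$ with $\beta>\alpha$. This set has $\lambda_P$ elements, and $E_P=\{0\}$ when $\hat R_P$ is a field.

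A {\it subadditive function on} $E_P$ is a function $a:E_P\times\NN\rightarrow\RR_{\ge0}$ such that
\begin{equation}\label{eqsub}
a(\alpha,0)=0\quad\mbox{and}\quad a(\alpha+\beta,n+n')\le a(\alpha,n)+a(\beta,n')
\end{equation}
whenever $\alpha$, $\beta$ and $\alpha+\beta$ are in $E_P$.

We say that $\hat R_P$ is {\it monomial} (for the chosen generators) if $y^\alpha=0$ in $\hat R_P$ for all $\alpha\not\in E_P$. Suitable generators exist if $\hat R_P$ is a field, or if its maximal ideal is principal or has square zero. They also exist if $\hat R_P$ is the quotient of a regular local ring by monomials in a regular system of parameters. In particular, this covers all hypersurfaces and all rings with $\lambda(R)\le 3$.

\begin{Theorem}(Theorems \ref{TheoremFormula} and \ref{TheoremConverse})\label{TheoremI3}
Suppose that $R$ is any local ring of dimension $d>0$.
\begin{enumerate}
\item[1)] For every graded family $\{I_n\}$ of $m_R$-primary ideals, there are subadditive functions $a_P$ on $E_P$ such that
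\begin{equation}\label{eqmain}
\ell_R(R/I_n)=\sum_{P\in\cP}\ \sum_{\alpha\in E_P}a_P(\alpha,n)^d+O(n^{d-1}).
\end{equation}
\item[2)] Suppose that subadditive functions $a_P$ on $E_P$ are given. Suppose that for each $P$, either $\hat R_P$ is monomial, or $a_P(\alpha,n)$ depends only on $n$ and the degree of $\alpha$. Then (\ref{eqmain}) holds for some graded family of $m_R$-primary ideals.
\end{enumerate}
\end{Theorem}

Thus the colength functions of $R$ are classified, up to $O(n^{d-1})$, whenever all of the $\hat R_P$ are monomial. The answer depends on the sets $E_P$, and not only on the lengths $\lambda_P$ (Theorem \ref{TheoremSquare}). When some $\hat R_P$ is not monomial, we do not decide which of the functions (\ref{eqmain}) occur beyond those given by 2). This is not needed for Theorem \ref{TheoremI2}. Some applications are given in Section \ref{SecApp}.

\subsection{The method}
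The proof in \cite{C} uses one valuation to reduce to counting points in semigroups. These need not be finitely generated, and the count gives only the leading term. We instead write a complete local domain $D$ as a finite extension of a regular local ring, and filter $D$ by the minimum of all of the extensions of a monomial valuation. The associated graded ring is reduced, and it is finite over a polynomial ring. This gives a function $\mu$ on the ideals of finite colength of $D$ with
$$
\mu(JJ')\le\mu(J)+\mu(J'),\qquad \ell_D(D/J)=\mu(J)^d+O(q^{d-1})\ \mbox{ if }m_D^q\subset J.
$$
For a general ring, we cut an ideal of $\hat R$ into layers indexed by the sets $E_P$. The layers are ideals of the domains $\hat R/P$, and they multiply as monomials do, so we may apply $\mu$ to each of them.

Several of the ingredients have a history. The passage to monomial ideals is Musta\c{t}\u{a}'s approach to regular rings \cite{Mus}. Power multiplicative filtrations with reduced graded rings go back to Samuel and Rees (see \cite{Re}), and are the basis of Knutson's balanced normal cones \cite{Kn}. The subadditivity of $\mu$ is an analogue for colengths of the Minkowski inequality for multiplicities of Teissier and of Rees and Sharp \cite{RS}. It rests on a Brunn--Minkowski inequality for complements, of the type found in \cite{KT} and \cite{MR}, which we obtain from radial functions as in Lutwak's dual theory \cite{Lu}. The families in Section \ref{SecPre} elaborate on the examples of Cutkosky, Dao and Smirnov in Section 5 of \cite{C}.

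\section{Notation and conventions}

All local rings are Noetherian, and $m_S$ is the maximal ideal of a local ring $S$. We write $\ell$ for length and $e(J)$ for multiplicity. $\NN$ is the set of nonnegative integers. The unit ideal is counted among the ideals of finite colength. For $\alpha,\beta\in\NN^e$, $|\alpha|$ is the sum of the coordinates of $\alpha$, and $\alpha\mid\beta$ means that $\beta-\alpha\in\NN^e$.

A graded family of $m_R$-primary ideals is a sequence of ideals with $I_0=R$ and $I_nI_{n'}\subset I_{n+n'}$, such that $I_n$ is $m_R$-primary for $n>0$. If $m_R^c\subset I_1$, then $m_R^{cn}\subset I_n$ for all $n$.

Throughout, $R$ has dimension $d>0$, $T=\hat R$ and $\fm=m_T$. Extension and contraction identify the graded families of $m_R$-primary ideals with those of $\fm$-primary ideals, and preserve colengths. We therefore work in $T$.

If $M$ is a finitely generated module over a local ring $S$ and $\dim M<d$, then there is a constant $C$ such that
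\begin{equation}\label{eqsmall}
\ell(M/m_S^qM)\le Cq^{d-1}\quad\mbox{for all }q\ge1.
\end{equation}

\begin{Lemma}\label{LemmaComp}
Suppose that $S$ is a local ring of dimension $d$. Let $\phi:M\rightarrow M'$ be a homomorphism of finitely generated $S$-modules which is an isomorphism at every prime $P$ with $\dim S/P=d$. Then there is a constant $C$ such that
$$
|\ell(M/JM)-\ell(M'/JM')|\le Cq^{d-1}
$$
for all $q\ge1$ and all ideals $J\supset m_S^q$.
\end{Lemma}

\begin{proof}
The map $\phi$ becomes an isomorphism after inverting the elements which lie in none of these primes. Clearing denominators in its inverse, we obtain $\psi:M'\rightarrow M$ which is also an isomorphism at these primes. The cokernels of $\phi$ and $\psi$ have dimension less than $d$. Now tensor $\phi$ and $\psi$ with $S/J$ and use (\ref{eqsmall}).
\end{proof}

\section{Regions associated to ideals}

By a {\it region} we mean a finite union $U$ of orthants $\gamma+\RR^d_{\ge0}$, with $\gamma\in\RR^d_{\ge0}$, such that $U^c=\RR^d_{\ge0}\setminus U$ is bounded. Let $\covol(U)$ be the volume of $U^c$. Let $e_1,\ldots,e_d$ be the standard basis of $\RR^d$.

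\begin{Lemma}\label{LemmaRegion}
Suppose that $U$ and $V$ are regions.
\begin{enumerate}
\item[1)] $\covol(U+V)^{1/d}\le\covol(U)^{1/d}+\covol(V)^{1/d}$.
\item[2)] If $q$ is a positive integer with $qe_1,\ldots,qe_d\in U$, then for all $\gamma\in[0,1)^d$,
$$
|\#(U^c\cap(\gamma+\NN^d))-\covol(U)|\le dq^{d-1}.
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
For a unit vector $\xi\in\RR^d_{\ge0}$, let $r_U(\xi)$ be the least $r\ge0$ with $r\xi\in U$. Then $r_{U+V}\le r_U+r_V$, and $\covol(U)=\frac1d\int r_U(\xi)^d\,d\xi$ in polar coordinates. Thus 1) follows from the triangle inequality in $L^d$.

For $\gamma\in[0,1]^d$, let $f(\gamma)=\#(U^c\cap(\gamma+\NN^d))$. Then $f(1,\ldots,1)\le f(\gamma)\le f(0)$, and $\covol(U)$ is the mean value of $f$. The difference $f(0)-f(1,\ldots,1)$ counts the points of $U^c\cap\NN^d$ which have a zero coordinate. Since $U^c\subset[0,q)^d$, there are at most $dq^{d-1}$ of them.
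\end{proof}

\begin{Proposition}\label{PropGraded}
Suppose that $D$ is a complete local domain of dimension $d$ with residue field $k$. Then there are a positive integer $s$ and a reduced ring $G$, graded by $\frac1s\NN^d$, with the following properties. We have $G_0=k$, and $G$ is finite and torsion free over a polynomial subring $k[X]=k[X_1,\ldots,X_d]$ with $\deg X_j=e_j$. To each ideal $J\subset D$ of finite colength there is associated a homogeneous ideal $J^*\subset G$, in a way which preserves inclusions, such that
\begin{enumerate}
\item[1)] $J^*J'^*\subset(JJ')^*$,
\item[2)] $\ell(D/J)=\dim_kG/J^*$,
\item[3)] $X_1^q,\ldots,X_d^q\in J^*$ if $m_D^q\subset J$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By the Cohen structure theorem (Theorem 29.4 \cite{Ma}), $D$ is finite over a complete regular local subring $A$ with residue field $k$. Let $F\subset K$ be the quotient fields of $A$ and $D$, let $\rho=[K:F]$, and let $s=\rho!$.

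Choose a regular system of parameters $x_1,\ldots,x_d$ of $A$, and positive real numbers $\tau_1,\ldots,\tau_d$ which are linearly independent over $\QQ$. Write $\langle\gamma\rangle=\sum\gamma_j\tau_j$ for $\gamma\in\QQ^d$. Let $\nu$ be the monomial valuation of $F$ with $\nu(x_j)=\tau_j$ (Section 4 \cite{C}). The graded ring of $A$ along $\nu$ is $k[X]$, where $X_j$ is the class of $x_j$. Extend $\nu$ to an algebraic closure $\overline F$ of $F$, and for $z\in K$ define
$$
\omega(z)=\min\{\nu(\sigma z)\mid \sigma:K\rightarrow\overline F\mbox{ is an $F$-embedding}\}.
$$
Then $\omega(z+z')\ge\min\{\omega(z),\omega(z')\}$ and $\omega(zz')\ge\omega(z)+\omega(z')$. Further,
\begin{equation}\label{eqomega}
\omega(z^j)=j\,\omega(z)\quad\mbox{and}\quad\omega(cz)=\nu(c)+\omega(z)\quad\mbox{for $j\ge1$ and $c\in F$.}
\end{equation}

Suppose that $0\ne z\in D$. Its minimal polynomial $Z^t+c_1Z^{t-1}+\cdots+c_t$ over $F$ has coefficients in $A$, since $A$ is normal. The least value of a root of this polynomial is $\min_j\nu(c_j)/j$. Thus $\omega(z)=\langle\gamma\rangle$ for a unique $\gamma\in\frac1s\NN^d$. Define
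$$
G=\bigoplus_{\gamma\in\frac1s\NN^d}G_\gamma,\qquad
G_\gamma=\{z\in D\mid\omega(z)\ge\langle\gamma\rangle\}/\{z\in D\mid\omega(z)>\langle\gamma\rangle\}.
$$
This is a graded ring which contains $k[X]$. Order the degrees by $\langle\gamma\rangle$. Applying (\ref{eqomega}) to lowest homogeneous components, we see that $G$ is reduced, and is torsion free over $k[X]$.

We claim that $\dim_kG_\gamma\le\rho$. Suppose that $z_1,\ldots,z_t\in D$ have $k$-linearly independent classes in $G_\gamma$, and that $\sum c_jz_j=0$ with $c_j\in A$ not all zero. Write $\min_j\nu(c_j)=\langle u\rangle$ with $u\in\NN^d$. The class of $\sum c_jz_j$ in $G_{\gamma+u}$ is $X^u$ times a nontrivial $k$-linear combination of the classes of the $z_j$. This is nonzero, a contradiction. Thus the $z_j$ are linearly independent over $F$, proving the claim. In particular, $G_0$ is a reduced Artin quotient of $D$, so $G_0=k$.

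The $k[X]$-module $G$ is the direct sum of the modules $M_\gamma=\bigoplus_{u\in\NN^d}G_{\gamma+u}$, for the finitely many degrees $\gamma$ in $[0,1)^d$. Choose $w\in\NN^d$ so that $\dim_kG_{\gamma+w}$ is as large as possible. Then $G_{\gamma+w+u}=X^uG_{\gamma+w}$ for all $u\in\NN^d$. Hence $M_\gamma\cong X^wM_\gamma$ is a submodule of the finitely generated module $k[X]G_{\gamma+w}$. Thus $G$ is finite over $k[X]$.

Let $J^*$ be the ideal spanned by the initial forms of the nonzero elements of $J$. Then 1) and 3) are clear. The ideals $\{z\in D\mid\omega(z)\ge t\}$ have zero intersection. By Chevalley's theorem (Chapter VIII, Section 5, Theorem 13 \cite{ZS}), they are contained in $J$ for large $t$. Only finitely many values of $\omega$ on $D$ are less than $t$, so 2) follows.
\end{proof}

\begin{Theorem}\label{TheoremMu}
Suppose that $D$ is a complete local domain of dimension $d$. Then there are a constant $C$ and a function $\mu$, from the ideals of finite colength of $D$ to $\RR_{\ge0}$, such that
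\begin{enumerate}
\item[1)] $\mu(D)=0$, and $\mu(J')\le\mu(J)$ if $J\subset J'$,
\item[2)] $\mu(JJ')\le\mu(J)+\mu(J')$,
\item[3)] $|\ell(D/J)-\mu(J)^d|\le Cq^{d-1}$ whenever $q\ge1$ and $m_D^q\subset J$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $G$ be the ring of Proposition \ref{PropGraded}, and let $\fp_1,\ldots,\fp_t$ be its minimal primes. They are homogeneous, and they meet $k[X]$ in zero. Let
$$
L_i=(G/\fp_i)[(X_1\cdots X_d)^{-1}].
$$
This is a graded domain which is finite over $k[X_1^{\pm1},\ldots,X_d^{\pm1}]$. Its part of degree zero is a finite dimensional domain over $k$, so it is a field, say of degree $f_i$ over $k$. If $z\ne0$ is homogeneous, then $z^sX^{-s\deg z}$ is a nonzero element of this field, so $z$ is a unit. Thus the degrees which occur in $L_i$ form a group $\Gamma_i$ with $\ZZ^d\subset\Gamma_i\subset\frac1s\ZZ^d$, and $\dim_k(L_i)_\gamma=f_i$ for all $\gamma\in\Gamma_i$. Let
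$$
H_i=\bigoplus_{\gamma\in\Gamma_i\cap\RR^d_{\ge0}}(L_i)_\gamma.
$$
This ring contains $G/\fp_i$, and it is a finitely generated $k[X]$-module.

For an ideal $J$ of finite colength, let $U_i(J)$ be the union of the orthants $\deg z+\RR^d_{\ge0}$, where $z$ runs through the nonzero homogeneous elements of $J^*(G/\fp_i)$. A finite set of homogeneous generators gives the same union. If $m_D^q\subset J$, then $qe_j\in U_i(J)$ for all $j$. Thus $U_i(J)$ is a region. Since $G/\fp_i$ is a domain,
$$
U_i(J)+U_i(J')\subset U_i(JJ').
$$
Define
$$
\mu(J)=\left(\sum_{i=1}^t f_i\,[\Gamma_i:\ZZ^d]\covol(U_i(J))\right)^{1/d}.
$$
Statement 1) is clear. Statement 2) follows from 1) of Lemma \ref{LemmaRegion} and the triangle inequality for a weighted $\ell^d$ norm.

Suppose that $m_D^q\subset J$. Let $G_+$ be the homogeneous maximal ideal of $G$, and choose $c$ with $G_+^c\subset(X_1,\ldots,X_d)$. Then $G_+^{cdq}\subset J^*$. Since $G$ is reduced, the map $G\rightarrow\prod H_i$ is an isomorphism at each $\fp_i$. Lemma \ref{LemmaComp}, applied to the localization of $G$ at $G_+$, gives
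$$
\ell(D/J)=\dim_kG/J^*=\sum_{i=1}^t\dim_kH_i/J^*H_i+O(q^{d-1}),
$$
with a constant which does not depend on $J$. The nonzero homogeneous elements of $L_i$ are units, so $J^*H_i$ is the sum of the $(L_i)_\gamma$ with $\gamma\in\Gamma_i\cap U_i(J)$. Hence
$$
\dim_kH_i/J^*H_i=f_i\,\#(\Gamma_i\cap U_i(J)^c).
$$
We obtain 3) by applying 2) of Lemma \ref{LemmaRegion} to each coset of $\ZZ^d$ in $\Gamma_i$.
\end{proof}

\section{Asymptotic theorems on lengths}

Fix $P\in\cP$, together with the elements $y_1,\ldots,y_e$ and the order on $\NN^e$ of Subsection \ref{SubNil}. Let $\fq_P$ be the kernel of $T\rightarrow T_P$. Let $\fb_\alpha$ be the preimage in $T$ of the ideal of $T_P$ generated by the $y^\beta$ with $\beta\ge\alpha$. Define $\fb_\alpha^+$ in the same way, using $\beta>\alpha$. Then $\fb_0=T$, $\fb_0^+=P$, and
\begin{equation}\label{eqb}
P\,\fb_\alpha\subset\fb_\alpha^+,\qquad \fb_\alpha\fb_\beta^+\subset\fb_{\alpha+\beta}^+.
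\end{equation}
The module $(\fb_\alpha/\fb_\alpha^+)_P$ is generated by $y^\alpha$. It has length one if $\alpha\in E_P$, and otherwise $\fb_\alpha=\fb_\alpha^+$. Thus the inclusions $\fb_\alpha\supset\fb_\alpha^+$ with $\alpha\in E_P$ are the steps of a chain from $T$ to $\fq_P$, and $\#E_P=\lambda_P$. By (\ref{eqb}), if $\beta\in E_P$ and $\alpha\mid\beta$, then $\alpha\in E_P$. Since the order refines the degree, $E_P$ contains an element of degree $j$ if and only if $P^jT_P\ne0$.

For an ideal $I\subset T$ and $\alpha\in E_P$, define the {\it layer}
$$
I[P,\alpha]=(I+\fb_\alpha^+):y^\alpha.
$$
It contains $I+P$, and $I[P,0]=I+P$.

\begin{Lemma}\label{LemmaLayer}
Suppose that $I$ and $I'$ are ideals of $T$.
\begin{enumerate}
\item[1)] If $\alpha+\beta\in E_P$, then $I[P,\alpha]\,I'[P,\beta]\subset(II')[P,\alpha+\beta]$.
\item[2)] There is a constant $C$, independent of $I$, such that if $q\ge 1$ and $\fm^q\subset I$, then
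$$
0\le\ell(T/(I+\fq_P))-\sum_{\alpha\in E_P}\ell(T/I[P,\alpha])\le Cq^{d-1}.
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $zy^\alpha-b\in I$ and $z'y^\beta-b'\in I'$, with $b\in\fb_\alpha^+$ and $b'\in\fb_\beta^+$. By (\ref{eqb}), the product of these two elements is congruent to $zz'y^{\alpha+\beta}$ modulo $\fb_{\alpha+\beta}^+$. This proves 1).

The length of $T/(I+\fq_P)$ is the sum of the lengths of the modules $(I+\fb_\alpha)/(I+\fb_\alpha^+)$ with $\alpha\in E_P$. In such a module, the submodule generated by $y^\alpha$ is isomorphic to $T/I[P,\alpha]$. The quotient by this submodule is killed by $\fm^q$, and it is a homomorphic image of $\fb_\alpha/(y^\alpha T+\fb_\alpha^+)$. This last module is killed by $P$ and vanishes at $P$, so it has dimension less than $d$. Now 2) follows from (\ref{eqsmall}).
\end{proof}

\begin{Theorem}\label{TheoremFormula}
Suppose that $R$ is a local ring of dimension $d>0$. Then there is a constant $C$ with the following property. For every graded family $\{I_n\}$ of $m_R$-primary ideals, there are subadditive functions $a_P$ on $E_P$ such that
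$$
\Big|\ell_R(R/I_n)-\sum_{P\in\cP}\sum_{\alpha\in E_P}a_P(\alpha,n)^d\Big|\le Cq^{d-1}
$$
and
$$
|\ell(T/(I_nT+P))-a_P(0,n)^d|\le Cq^{d-1}\quad\mbox{for all $P\in\cP$},
$$
whenever $q\ge1$ and $m_R^q\subset I_n$. In particular, (\ref{eqmain}) holds.
\end{Theorem}

\begin{proof}
We may assume that $R=T$. Let $\mu_P$ be the function of Theorem \ref{TheoremMu} for the domain $T/P$, and define
$$
a_P(\alpha,n)=\mu_P(I_n[P,\alpha]/P).
$$
Since $I_0=T$, we have $a_P(\alpha,0)=0$. The inequality in (\ref{eqsub}) follows from 1) of Lemma \ref{LemmaLayer} and 1) and 2) of Theorem \ref{TheoremMu}.

The map $T\rightarrow\prod_{P\in\cP}T/\fq_P$ is an isomorphism at each prime of $\cP$. By Lemma \ref{LemmaComp} and 2) of Lemma \ref{LemmaLayer},
$$
\ell(T/I_n)=\sum_{P}\ell(T/(I_n+\fq_P))+O(q^{d-1})=\sum_{P}\sum_{\alpha\in E_P}\ell(T/I_n[P,\alpha])+O(q^{d-1}).
$$
The constants do not depend on the family. Each layer contains $\fm^q$, so both estimates follow from 3) of Theorem \ref{TheoremMu}. Taking $q=cn$, where $m_R^c\subset I_1$, we obtain (\ref{eqmain}).
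\end{proof}

We record two consequences of (\ref{eqsub}) for a subadditive function $a$:
\begin{equation}\label{eqmono}
a(\beta,n)\le a(\alpha,n)\le a(0,n)\le n\,a(0,1)\quad\mbox{if }\alpha\mid\beta,
\end{equation}
\begin{equation}\label{eqstep}
a(\alpha,n')\le a(\alpha,n)+(n'-n)\,a(0,1)\quad\mbox{if }n\le n'.
\end{equation}
By Fekete's lemma, $a(0,n)/n$ converges to its infimum. Thus for a graded family $\mathcal I=\{I_n\}$ of $m_R$-primary ideals, the limit
\begin{equation}\label{eqv}
v_P(\mathcal I)=\lim_{n\rightarrow\infty}\frac{\ell(T/(I_nT+P))}{n^d}=\inf_{n\ge1}\frac{a_P(0,n)^d}{n^d}
\end{equation}
exists for each $P\in\cP$.

\section{Graded families with prescribed lengths}\label{SecPre}

\begin{Theorem}\label{TheoremConverse}
Suppose that $R$ is a local ring of dimension $d>0$. Suppose that for each $P\in\cP$ we are given a subadditive function $a_P$ on $E_P$, and that one of the following holds:
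\begin{enumerate}
\item[a)] $T_P$ is monomial.
\item[b)] $a_P(\alpha,n)$ depends only on $|\alpha|$ and $n$.
\end{enumerate}
Then there is a graded family $\{I_n\}$ of $m_R$-primary ideals which satisfies (\ref{eqmain}), and such that for all $P\in\cP$,
\begin{equation}\label{eqredpart}
\ell(T/(I_nT+P))=a_P(0,n)^d+O(n^{d-1}).
\end{equation}
\end{Theorem}

\begin{proof}
We construct the family in $T$. We first treat a single prime $P$, and write $E=E_P$ and $a=a_P$.

In case a), let $E'=E$. In case b), let $E'$ be the set of $\alpha\in\NN^e$ with $P^{|\alpha|}T_P\ne0$. The same degrees occur in $E$ and $E'$, so $a$ extends to $E'\times\NN$ as a function of $|\alpha|$ and $n$. The extension satisfies (\ref{eqsub}), since an element of $E$ of degree $i+j$ is a sum of elements of $E$ of degrees $i$ and $j$. In both cases, $y^\alpha\in\fq_P$ for all $\alpha\not\in E'$.

Let $\eta=(e(m_{T/P})/d!)^{1/d}$. For $\alpha\in E'$, define $c(\alpha,0)=0$, and
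$$
c(\alpha,n)=\lceil a(\alpha,n)/\eta\rceil+1\quad\mbox{for }n\ge1.
$$
Then $c$ also satisfies (\ref{eqsub}), and $c(\alpha,n)=O(n)$. Hence the ideals
$$
I^P_n=\fq_P+\sum_{\alpha\in E'}y^\alpha\,\fm^{c(\alpha,n)}
$$
form a graded family of $\fm$-primary ideals. We will show that there is a constant $r$ such that for all $\alpha\in E$ and $n\ge 1$,
\begin{equation}\label{eqsandwich}
\fm^{c(\alpha,n)}+P\subset I_n^P[P,\alpha]\subset\fm^{c(\alpha,n)-r}+P.
\end{equation}
Here $\fm^j=T$ for $j\le0$. The first inclusion is clear. For the second, we find an ideal $\fc_\alpha\supset\fb_\alpha^+$, independent of $n$, such that
\begin{equation}\label{eqc}
\fc_\alpha:y^\alpha=P\quad\mbox{and}\quad I_n^P\subset\fm^{c(\alpha,n)}+\fc_\alpha.
\end{equation}

In case b), take $\fc_\alpha=\fb_\alpha^+$. The first condition holds since $\alpha\in E$. The second holds since $\beta\le\alpha$ implies $|\beta|\le|\alpha|$, and hence $c(\beta,n)\ge c(\alpha,n)$.

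In case a), let $\fc_\alpha$ be the preimage of the ideal of $T_P$ generated by the $y^\beta$ with $\beta\nmid\alpha$. It contains $\fb_\alpha^+$. The second condition holds since $c(\beta,n)\ge c(\alpha,n)$ when $\beta\mid\alpha$. For the first, we must check that $y^\alpha\not\in\fc_\alpha$. List the elements of $E$ in an order which refines divisibility, and in which the divisors of $\alpha$ come first. The final segments of the list generate a chain of ideals from $T_P$ to $0$. Since $T_P$ is monomial, each step has length at most one. There are $\#E=\lambda_P$ steps, so every step is strict. The step at $\alpha$ shows that $y^\alpha\not\in\fc_\alpha$.

Now suppose that $z\in I_n^P[P,\alpha]$. By (\ref{eqc}), $zy^\alpha\in\fm^{c(\alpha,n)}+\fc_\alpha$. Apply the Artin--Rees lemma to the submodule of $T/\fc_\alpha$ generated by $y^\alpha$, which is isomorphic to $T/P$. We obtain $z\in\fm^{c(\alpha,n)-r}+P$, with $r$ independent of $n$ and $z$. This proves (\ref{eqsandwich}).

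By (\ref{eqsandwich}) and the Hilbert--Samuel polynomial of $T/P$,
\begin{equation}\label{eqlayerlength}
\ell(T/I_n^P[P,\alpha])=\eta^dc(\alpha,n)^d+O(n^{d-1})=a(\alpha,n)^d+O(n^{d-1}).
\end{equation}
Since $\fq_P\subset I_n^P$, Lemma \ref{LemmaLayer} gives
$$
\ell(T/I_n^P)=\sum_{\alpha\in E_P}a_P(\alpha,n)^d+O(n^{d-1}).
$$

Finally, let $I_n=\bigcap_{P\in\cP}I_n^P$. This is a graded family of $\fm$-primary ideals, so $\fm^{qn}\subset I_n$ for a fixed $q$. The map $T/I_n\rightarrow\prod T/I_n^P$ is injective. Its cokernel is killed by $\fm^{qn}$, and is a quotient of the cokernel of $T\rightarrow\prod T/\fq_P$, which has dimension less than $d$. Thus (\ref{eqmain}) follows from (\ref{eqsmall}).

To prove (\ref{eqredpart}), choose $\delta\not\in P$ which lies in $\fq_{P'}$ for all $P'\in\cP\setminus\{P\}$. Then $\delta I_n^P\subset I_n\subset I_n^P$. Hence $(I_n^P+P)/(I_n+P)$ lies in the kernel of multiplication by $\delta$ on $T/(I_n+P)$. This kernel has the same length as the cokernel, which is $O(n^{d-1})$ by (\ref{eqsmall}). Now use (\ref{eqlayerlength}) with $\alpha=0$.
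\end{proof}

\begin{Remark}
If the family in Theorem \ref{TheoremFormula} is a filtration ($I_{n+1}\subset I_n$), then the functions $a_P(\alpha,n)$ constructed there are nondecreasing in $n$. If the $a_P(\alpha,n)$ in Theorem \ref{TheoremConverse} are nondecreasing in $n$, then the family constructed there is a filtration. Thus both theorems have versions for filtrations.
\end{Remark}

\section{Necessary and sufficient conditions}

\begin{Theorem}\label{TheoremLim}
Suppose that $R$ is a local ring of dimension $d>0$.
\begin{enumerate}
\item[1)] Let $\mathcal I=\{I_n\}$ be a graded family of $m_R$-primary ideals, and let $v_P=v_P(\mathcal I)$. The set of limit points of $\ell_R(R/I_n)/n^d$ is a closed subinterval of
\begin{equation}\label{eqinterval}
\Big[\sum_{P\in\cP}v_P,\ \sum_{P\in\cP}\lambda_Pv_P\Big].
\end{equation}
\item[2)] Given real numbers $v_P\ge0$, every nonempty closed subinterval of (\ref{eqinterval}) is the set of limit points for some family $\mathcal I$ with $v_P(\mathcal I)=v_P$ for all $P$.
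\end{enumerate}
In particular, the sets of limit points which occur on $R$ are exactly the intervals $[u,u']$ with $0\le u\le u'\le\lambda(R)u$.
\end{Theorem}

\begin{proof}
Let $x_n=\ell_R(R/I_n)/n^d$. By (\ref{eqmain}), (\ref{eqmono}) and (\ref{eqv}), all limit points of $x_n$ lie in (\ref{eqinterval}). By (\ref{eqmain}), (\ref{eqmono}) and (\ref{eqstep}), there is a constant $C$ such that
\begin{equation}\label{eqlip}
x_{n'}\le x_n+C\,\frac{n'-n+1}{n}\quad\mbox{for }1\le n\le n'.
\end{equation}
Suppose that $\liminf x_n<u<\limsup x_n$. There are infinitely many $n$ with $x_n\le u<x_{n+1}$, and $x_n$ tends to $u$ along these $n$ by (\ref{eqlip}). This proves 1).

The function
$$
\Phi(\theta)=\sum_{P\in\cP}v_P\big(1+(\lambda_P-1)\theta^d\big)
$$
is continuous and nondecreasing, and it maps $[0,1]$ onto (\ref{eqinterval}). Write the given subinterval as $\Phi([\theta_0,\theta_1])$, with $0\le\theta_0\le\theta_1\le1$. Let
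$$
\theta(n)=\theta_0+(\theta_1-\theta_0)\sin^2(\log\log(n+3)).
$$
The set of limit points of $\theta(n)$ is $[\theta_0,\theta_1]$. For $j,n\in\NN$, define
$$
t(j,n)=\min\Big\{n_0+\sum_{i=1}^j\theta(n_i)n_i\ \Big|\ n_0,\ldots,n_j\in\NN,\ n_0+\cdots+n_j=n\Big\}.
$$
Then $t(0,n)=n$ and $t(j,0)=0$. Combining two decompositions, and adding their terms $n_0$, we see that
$$
t(i+j,n+n')\le t(i,n)+t(j,n').
$$

Fix $j\ge1$. Clearly $t(j,n)\le\theta(n)n$. Given $\epsilon>0$, for all large $n$ we have $\theta(n_i)\ge\theta(n)-\epsilon$ whenever $\epsilon n\le n_i\le n$. Thus $\theta(n_i)n_i\ge(\theta(n)-\epsilon)n_i-\epsilon n$ for all $n_i\le n$, and so
$$
t(j,n)\ge(\theta(n)-\epsilon)n-j\epsilon n.
$$
Hence $t(j,n)=\theta(n)n+o(n)$.

Apply case b) of Theorem \ref{TheoremConverse} to $a_P(\alpha,n)=v_P^{1/d}\,t(|\alpha|,n)$. We obtain a family $\mathcal I$ with $v_P(\mathcal I)=v_P$ for all $P$, and with $x_n=\Phi(\theta(n))+o(1)$. This proves 2).

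The necessity in the last statement follows from 1). For sufficiency, apply 2) with $v_P=u$ for one prime $P$ with $\lambda_P=\lambda(R)$, and $v_P=0$ for the other primes.
\end{proof}

\begin{Theorem}\label{TheoremRed}
Conditions 1), 2) and 3) of Theorem \ref{TheoremI1} are equivalent.
\end{Theorem}

\begin{proof}
Suppose that $\dim N<d$. Then each $T_P$ is a field, and $E_P=\{0\}$. Given a graded family, let
$$
a(n)=\Big(\sum_{P\in\cP}a_P(0,n)^d\Big)^{1/d},
$$
with the $a_P$ of Theorem \ref{TheoremFormula}. This sequence is subadditive by the triangle inequality in $\ell^d$, and $\ell_R(R/I_n)=a(n)^d+O(n^{d-1})$. Conversely, given a subadditive sequence $a(n)\ge0$, we may assume that $a(0)=0$. Apply Theorem \ref{TheoremConverse} with $a_P(0,n)=a(n)$ for one prime $P$, and $a_P=0$ for the others. Thus 1) implies 2).

2) implies 3) by Fekete's lemma. If 3) holds, then $\lambda(R)=1$ by Theorem \ref{TheoremLim}, which is 1).
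\end{proof}

\begin{Example}\label{ExampleSharp}
For every $d>0$, there is a complete local domain $R$ of dimension $d$ such that $\ell_R(R/m_R^n)$ is not of the form $a(n)^d+o(n^{d-1})$ with $a$ nonnegative and subadditive.
\end{Example}

\begin{proof}
Let $R=k[[x_0,\ldots,x_d]]/(x_0^{d+1}-x_1^{d+2})$, where $k$ is a field. For large $n$,
$$
\ell_R(R/m_R^n)=\binom{n+d}{d+1}-\binom{n-1}{d+1}=\frac{d+1}{d!}\,n^d-\frac{d+1}{2(d-1)!}\,n^{d-1}+O(n^{d-2}).
$$
By Fekete's lemma, a subadditive sequence with $a(n)^d/n^d\rightarrow(d+1)/d!$ satisfies $a(n)^d\ge\frac{d+1}{d!}n^d$ for all $n\ge1$.
\end{proof}

We now give a form of (\ref{eqmain}) which involves only the lengths $\lambda_P$.

\begin{Theorem}\label{TheoremSquare}
Suppose that $R$ is a local ring of dimension $d>0$. Every colength function of $R$ has the form
\begin{equation}\label{eqtwo}
\sum_{P\in\cP}\big(a_P(n)^d+(\lambda_P-1)\,b_P(n)^d\big)+O(n^{d-1}),
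\end{equation}
where $a_P,b_P:\NN\rightarrow\RR_{\ge0}$ vanish at $0$ and satisfy
$$
a_P(n+n')\le a_P(n)+a_P(n'),\qquad b_P(n+n')\le b_P(n)+a_P(n').
$$
If $P^2T_P=0$ for all $P\in\cP$, then all such $a_P$ and $b_P$ occur. If $\cP=\{P\}$ and $P^2T_P\ne0$, then some function (\ref{eqtwo}) is not within $o(n^d)$ of a colength function.
\end{Theorem}

\begin{proof}
In Theorem \ref{TheoremFormula}, let $a_P(n)=a_P(0,n)$. Let $b_P(n)^d$ be the mean of the $a_P(\alpha,n)^d$ with $\alpha\ne0$, taking $b_P=a_P$ if $\lambda_P=1$. The inequality for $b_P$ follows from the triangle inequality in $\ell^d$.

If $P^2T_P=0$, then the nonzero elements of $E_P$ have degree one. Setting $a_P(0,n)=a_P(n)$, and $a_P(\alpha,n)=b_P(n)$ for $\alpha\ne0$, gives a subadditive function. Theorem \ref{TheoremConverse} applies to it.

Now suppose that $\cP=\{P\}$ and $P^2T_P\ne0$, and let $\lambda=\lambda_P$. Let $s(n)$ be the largest factorial which is at most $n$, with $s(0)=0$. Since $s$ is nondecreasing,
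$$
h(n)=n^d+(\lambda-1)(n-s(n))^d
$$
has the form (\ref{eqtwo}). Suppose that $\ell_R(R/I_n)=h(n)+o(n^d)$, and let $a$ be the function of Theorem \ref{TheoremFormula}. Both $1$ and $\lambda$ are limit points of $h(n)/n^d$, so $v_P=1$ by Theorem \ref{TheoremLim}. Thus $a(0,n)=n+o(n)$.

Let $n$ run through the factorials $i!$ with $i\ge2$. Then $h(n)=n^d$, so $a(\alpha,n)=o(n)$ for all $\alpha\ne0$. By (\ref{eqsub}), $a(\alpha,2n)\le n+o(n)$ for all $\alpha\ne0$, and $a(\gamma,2n)=o(n)$ for an element $\gamma\in E_P$ of degree two. Hence $h(2n)\le(2^d+\lambda-2)n^d+o(n^d)$. But $h(2n)=(2^d+\lambda-1)n^d$, a contradiction.
\end{proof}

\section{Applications to asymptotic multiplicities}\label{SecApp}

In this section, $R$ is any local ring of dimension $d>0$.

The multiplicity of a graded family $\mathcal I$ is $e(\mathcal I)=\lim e(I_n)/n^d$. This limit always exists (Theorem 1.3 \cite{C26}). The next corollary gives the precise form which the Volume = Multiplicity formula takes in the presence of nilpotents.

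\begin{Corollary}
For a graded family $\mathcal I$ of $m_R$-primary ideals, the limit points of $d!\,\ell_R(R/I_n)/n^d$ form a closed subinterval of $[e(\mathcal I)/\lambda(R),\,e(\mathcal I)]$. For any real number $e\ge0$, every nonempty closed subinterval of $[e/\lambda(R),e]$ occurs for some family with $e(\mathcal I)=e$.
\end{Corollary}

\begin{proof}
Let $P\in\cP$, $D=T/P$ and $J=I_nD$. We have $\mu_P(I_{nk}D)\le\mu_P(J^k)\le k\mu_P(J)$. Dividing by $k$ and letting $k\rightarrow\infty$, Theorem \ref{TheoremMu} gives
$$
v_P(\mathcal I)\,n^d\le e(J)/d!\le a_P(0,n)^d.
$$
By (\ref{eqv}) and the associativity formula for multiplicities, we recover the known formula
$$
e(\mathcal I)=d!\sum_{P\in\cP}\lambda_Pv_P(\mathcal I).
$$
Both statements now follow from Theorem \ref{TheoremLim}. For the second, take $v_P=e/(d!\,\lambda(R))$ for one prime with $\lambda_P=\lambda(R)$, and $v_P=0$ for the others.
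\end{proof}

The counterexamples in Section 5 of \cite{C} include families which have no limit along any arithmetic sequence. In fact, every counterexample has this property.

\begin{Corollary}
Suppose that $\{I_n\}$ is a graded family of $m_R$-primary ideals, and that $n_1<n_2<\cdots$ are positive integers with $n_{j+1}/n_j\rightarrow1$. If $\ell_R(R/I_n)/n^d$ converges along the $n_j$, then the limit (\ref{eqlim}) exists.
\end{Corollary}

\begin{proof}
By (\ref{eqlip}), $x_{n_{j+1}}-o(1)\le x_n\le x_{n_j}+o(1)$, uniformly for $n_j\le n\le n_{j+1}$.
\end{proof}

When $\dim N<d$ and the limit (\ref{eqlim}) is $v$, Theorem \ref{TheoremI1} and Fekete's lemma give $\ell_R(R/I_n)\ge vn^d-Cn^{d-1}$ for some constant $C$. Related estimates in prime characteristic are in Section 2 of \cite{HMQS}. From above, the limit can be approached as slowly as we like.

\begin{Corollary}
Suppose that $h(n)\ge0$ is a function such that $h(n)/n^d$ is nonincreasing. Then there is a graded family of $m_R$-primary ideals with $\ell_R(R/I_n)=h(n)+O(n^{d-1})$.
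\end{Corollary}

\begin{proof}
The sequence $h(n)^{1/d}$ is subadditive, since $h(n)^{1/d}/n$ is nonincreasing. Choose $P\in\cP$, and let $a_P(\alpha,n)=(h(n)/\lambda_P)^{1/d}$ for all $\alpha\in E_P$ and $n\ge1$. Take the zero function for the other primes, and apply case b) of Theorem \ref{TheoremConverse}.
\end{proof}

\end{document}
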